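\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\dpt}{\mathsf{2DPT}}
\newcommand{\rpt}{\mathsf{2RPT}}
\newcommand{\tin}{\mathsf{in}}
\newcommand{\tout}{\mathsf{out}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\nw}{\mathsf{new}}
\newcommand{\rung}{\mathsf{rung}}
\newcommand{\pset}{\mathsf{set}}
\newcommand{\punset}{\mathsf{unset}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}}

\title{The State Cost of Reversibility over Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reversible two-way transducers can be composed by a product construction, so it matters how many states are needed to make a transducer reversible. Over infinite words, Dartois, Gastin, Germerie Guizouarn, Govind and Krishna obtained $O(\ell^{2kn}(2n)^{4n+1})$ states from a deterministic two-way transducer with $n$ states, $k$ parity conditions and $\ell$ colors.

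We show that $2^{O(\sqrt n\log n)}$ states suffice, whatever the values of $k$ and $\ell$. We also show that $2^{\Omega(\sqrt n)}$ states are sometimes necessary, already over a fixed alphabet and just to recognize the domain. The worst-case cost is therefore $2^{n^{1/2+o(1)}}$. In particular, there is no polynomial construction over infinite words.
\end{abstract}

\section{Introduction}

Deterministic two-way transducers compute the regular functions of words~\cite{EH01}. Composing two of them is awkward, because the second machine may move left on a word that the first produces from left to right. If the first machine is \emph{reversible}, that is, deterministic and co-deterministic, it can simply be run backwards. Dartois, Fournier, Jecker and Lhote~\cite{DFJL17} introduced reversible transducers for this reason, and gave an exponential conversion of deterministic transducers over finite words. For two-way automata without output, a linear number of states suffices over finite words~\cite{KO13}.

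Dartois, Gastin, Germerie Guizouarn, Govind and Krishna~\cite{DGGGK24} extended the theory to infinite words. Their main theorem turns a deterministic two-way transducer with $n$ states, $k$ parity conditions and $\ell$ colors into a reversible one with $O(\ell^{2kn}(2n)^{4n+1})$ states. For infinite words, we know of no better upper bound and of no superpolynomial lower bound.

We determine the logarithm of the worst-case cost up to a factor $O(\log n)$.
\begin{enumerate}
\item We give a construction with $2^{O(\sqrt n\log n)}$ states. The bound does not depend on the alphabets, on $k$ or on $\ell$.
\item We prove that $2^{\Omega(\sqrt n)}$ states may be needed. This bound also holds for automata, so the linear construction for finite words has no polynomial analogue over infinite words.
\end{enumerate}

The usual way to simulate a run reversibly is to walk around the tree of configurations that lead to it~\cite{Sip80a,LMT00}. Over an infinite word this tree may have infinite side branches, from which the walk never returns. We cut these branches off. To do so, we build the configuration graph edge by edge, and whenever two trees merge we identify the younger one. This requires looking back into the input, while a deterministic machine can revisit a position only boundedly often. We account for such visits with pebbles that can be used once. A search with $R$ adaptive steps costs a factor $n^{O(R)}$, whereas the stock of pebbles is paid for only once. A stock of size $n^{O(b)}$ shortens every search to $O(n/b)$ steps, and we take $b\approx\sqrt n$.

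The lower bound has a similar balance. A reversible machine with $N$ states has fewer than $N$ paths that enter a factor from the left and return to the left. We show that $O(\log N)$ states of the original machine allow us to halve the number of useful paths of this kind. Hence $O(\log^2N)$ states allow us to remove them all.

Several tools come from earlier work. Synchronized heads are used in~\cite{HU67,DFJL17,DGGGK24}, and Claim~\ref{cl:climb} is a form of the mountain climbing theorem~\cite{GPY89}. We erase intermediate results by Bennett's method~\cite{Ben73}. The convention that the younger of two merging objects dies is the elder rule of persistent homology~\cite{EdH10}. The lower bound uses extremal words in the style of Sipser~\cite{Sip80b}. It counts paths in matching diagrams of minimum rank, as does the recent lower bound for one-way liveness~\cite{OAI26}, but our halving argument differs from the amplification used there.

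\step{Organization of the Paper} Section~\ref{sec:prelim} fixes the models and Section~\ref{sec:main} states the results. Sections~\ref{sec:pebbles} and~\ref{sec:arcs} develop two general tools. Sections~\ref{sec:ladders} and~\ref{sec:younger} apply them to graphs read edge by edge, and Section~\ref{sec:run} completes the construction. Section~\ref{sec:lower} proves the lower bound and depends only on Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Two-way Parity Transducers}

We use the model of~\cite{DGGGK24}. An input $a_1a_2\cdots$ is preceded by the endmarker $a_0={\vdash}$, and \emph{cut} $i$ lies between $a_i$ and $a_{i+1}$. Each state is either forward or backward. At cut $i$, a forward state reads $a_{i+1}$ and a backward state reads $a_i$. A transition reading $a_j$ leads to cut $j$ if its target is forward, and to cut $j-1$ otherwise. Transitions on $\vdash$ have forward targets. The run starts at cut $0$ in a forward state $q_0$.

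A \emph{deterministic two-way parity transducer} ($\dpt$) has at most one transition for each state and letter. Each transition has an output word and $k$ colors, one for each parity condition. A word is in the domain if three conditions hold: the run visits every cut, its output is infinite, and for each parity condition the least color seen infinitely often is even. The transducer is \emph{reversible} ($\rpt$) if no two transitions have the same letter and the same target.

A \emph{pass} is a reversible transducer without parity conditions. Its \emph{size} is its number of states. We use the following two facts.

\begin{theorem}[\cite{DGGGK24}]\label{thm:known}
The composition of two passes of sizes $n$ and $m$ is computed by a pass of size $O(nm)$. A deterministic one-way transducer with $n$ states and no parity condition is equivalent to a pass of size $O(n^2)$.
\end{theorem}

Intermediate alphabets are finite but may be large. A morphism is a pass of size one, and we use morphisms without comment to insert or reformat annotations.

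\subsection*{Wirings}

A \emph{wiring} has a finite set $X$ of \emph{wires}. At each letter, every wire has a left end and a right end, and the wiring specifies a partial matching of these ends. At $\vdash$ there are only right ends. An edge between two left ends is a \emph{cup}, an edge between two right ends is a \emph{cap}, and the other edges go \emph{through} the letter. Placing the matchings of a word side by side gives an undirected graph of degree at most two. Its nodes are the pairs of a cut and a wire.

Fix a wire that is unmatched at $\vdash$. For each edge and direction, either give an output word or forbid that direction. Then a pass of size $2|X|$ follows the path that starts at this wire. It is reversible because the edges of each letter form a matching.

A \emph{device} is a wiring in which certain letters, the \emph{calls}, have additional terminals $\tin$ and $\tout_v$ that take part in the matching. Here $v$ ranges over a finite set. The device \emph{answers} $v$ at an occurrence of a call if a path within the prefix ending at this occurrence joins its terminals $\tin$ and $\tout_v$. Terminals are ends of paths, so attaching edges to terminals does not disturb these paths. When we join terminals to other ends, we contract the resulting chains within the letter.

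\begin{lemma}\label{lem:device}
If a device with $d$ wires answers at every call of the input, then a pass of size $O(d+1)$ copies the input and adds the answers.
\end{lemma}

\begin{proof}
Take two copies of the device and a main wire that copies the input. At a call, join the left and right ends of the main wire to the terminals $\tin$ of the first and second copy. For each $v$, join the two terminals $\tout_v$, and output there the call together with $v$. The path crosses the first copy, outputs the answer, and crosses the second copy backwards.
\end{proof}

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:upper}
Given a $\dpt$ with $n\ge2$ states, $k$ parity conditions and $\ell$ colors, one can construct an equivalent $\rpt$ with $2^{O(\sqrt n\log n)}$ states, $k$ parity conditions and at most $\ell$ colors. The implied constant is absolute.
\end{theorem}

\begin{proof}
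Make the given transducer $T$ complete by adding a forward sink state with empty outputs. Theorem~\ref{thm:run} gives a pass $S$ of size $2^{O(\sqrt n\log n)}$ that is defined exactly when the run of $T$ visits every cut, and that outputs the sequence of transitions of this run.

Suppose that a transition of $S$ outputs $t_1\cdots t_r$. Replace this output by the concatenation of the outputs of $t_1,\dots,t_r$. For each parity condition, give the transition the least color of $t_1,\dots,t_r$, or the largest color of that condition if $r=0$. The resulting run has the same output as that of $T$. It also has the same least color seen infinitely often, for each condition.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\ge3$ there is a $\dpt$ $T_n$ with $2n+1$ states, seven input letters and no parity condition such that every $\rpt$ with the same domain has at least $2^{\sqrt{n/19}-1}$ states. The bound allows any number of parity conditions and colors. It also holds for reversible two-way parity automata accepting this domain.
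\end{theorem}

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{From Pebble Programs to Passes}\label{sec:pebbles}

A \emph{test} is a deterministic two-way automaton that reads a finite word between endmarkers and returns a value. It must halt on the words to which it is applied.

A \emph{pebble program} has a set $I$ of \emph{slots}, a set $V\subseteq I$ of \emph{active} slots, a number $R\ge1$ of rounds, and a test $f_v$ with values in $V$ for each $v\in V$. It reads its input from left to right and maintains $R$ \emph{boards}. Each board has one pebble in each slot. A pebble records a cut, initially cut $0$. There are two kinds of letters.
\begin{itemize}
\item An \emph{ordinary} letter specifies a permutation of $I$ and a set of slots to be \emph{refilled}. On every board the pebbles are permuted. The refilled slots then receive pebbles recording the cut just before the letter. The \emph{window} of a pebble is the sequence of ordinary letters read since its cut.
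\item A \emph{call} specifies $v_0\in V$. For $r=1,\dots,R$, let $v_r$ be the value of $f_{v_{r-1}}$ on the window of the pebble in slot $v_{r-1}$ of board $r$. That pebble is \emph{spent}: it is replaced by one recording the current cut. The answer to the call is $v_R$.
\end{itemize}
To return other values, we add them to $V$ as dummy slots $v$ whose test always returns $v$. In the next bound, the total number of slots is not raised to the power $R$.

\begin{theorem}\label{thm:pebbles}
If all tests have at most $\mu\ge2$ states, then a pass of size $|I|\,(\mu|V|)^{O(R)}$ copies the input and adds the answer to every call.
\end{theorem}

\begin{proof}
\textbf{Tests as wirings.} Using $O(\mu+|V|)$ states, we may assume that a test has forward and backward states. We may also assume that it starts at the right end in a configuration without predecessor, and halts there in a state that tells its value. The configurations leading to its last configuration form a tree, and the first configuration is a leaf of this tree.

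Take two wires per state, for the two sides of the edge leaving a configuration. All transitions entering a configuration read the same letter, so the outline of the configuration graph is a wiring. Starting at the first configuration, this outline leads to the root of the tree. Thus the right endmarker has an entry terminal and one exit terminal per value, and the entry is connected to the correct exit.

A \emph{bundle} is the disjoint union of these wirings over all $v\in V$. It has $\theta=O(|V|(\mu+|V|))$ wires.

\step{Construction} We build devices $D_r$ that answer $v_r$. The device $D_0$ has no wires and joins $\tin$ to $\tout_{v_0}$. The device $D_r$ has one bundle per slot and several disjoint copies of $D_{r-1}$. We maintain the following invariant. If the pebble in a slot of board $r$ has window $w$, then the wires of the bundle of that slot are connected at the current cut as they are on ${\vdash}w$.

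At an ordinary letter $a$, each bundle reads $a$ and moves to its new slot. The bundle of a refilled slot is instead disconnected from the past and receives the caps of ${\vdash}a$.

At a call, the bundles of inactive slots go straight through. Each wire $x$ in the bundle of an active slot $v$ has two private copies $D_x,D'_x$ of $D_{r-1}$. Their terminals $\tin$ are joined to the left and right end of $x$ respectively. For $u\ne v$, their terminals $\tout_u$ are joined to each other. For each $v$, the remaining terminals are used as follows.
\begin{itemize}
\item The terminals $\tout_v$ of the copies $D'_x$ are matched as the wires $x$ are at $\vdash$.
\item The terminals $\tout_v$ of the copies $D_x$, for $x$ in the wiring of $f_v$, are matched as at the right endmarker of that wiring.
\end{itemize}
Finally, take further copies $E$ and $E_u$, $u\in V$, of $D_{r-1}$. Join $\tout_v$ of $E$ to the entry of $f_v$. Join the exit of $f_v$ with value $u$ to $\tout_v$ of $E_u$. The terminal $\tin$ of $D_r$ is that of $E$, and the terminal $\tout_u$ of $D_r$ is the terminal $\tin$ of $E_u$.

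\step{Correctness} All copies of $D_{r-1}$ answer $v=v_{r-1}$. So each wire of a slot other than $v$ is connected from its left end to its right end. The bundle of $v$ is closed by the right endmarker and restarted with an empty window. This preserves the invariant. The path from $\tin$ crosses $E$, evaluates $f_v$, crosses $E_{v_r}$ backwards, and ends at $\tout_{v_r}$.

The numbers $d_r$ of wires satisfy $d_0=0$ and
\[
d_r\le |I|\theta+(2|V|\theta+|V|+1)\,d_{r-1}.
\]
Lemma~\ref{lem:device} completes the proof.
\end{proof}

\section{Reading a Dying Arc}\label{sec:arcs}

A wiring is \emph{simple} if it has no edge at $\vdash$ and each letter does one of three things.
\begin{itemize}
\item It permutes the wires.
\item It \emph{opens} two wires $x,y$: it has a cap on them and leaves their left ends unmatched.
\item It \emph{turns} two wires $x,y$: it has both a cup and a cap on them.
\end{itemize}
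In the last two cases the other wires go straight through. We only consider inputs that open wires not yet in use and turn wires in use.

After a finite prefix, the wires in use are joined in pairs by paths, called \emph{arcs}. The \emph{birth} of an arc is the leftmost letter in which it has an edge. This edge is a cap, so distinct arcs have distinct births. At a turning letter, the cup either closes an arc into a cycle or joins two arcs. In the first case that arc \emph{dies}. In the second case the younger arc dies, and we identify the joined arc with the older one. In both cases the cap creates a new arc.

\begin{lemma}\label{lem:arcs}
For a simple wiring on $X$, a pass of size $O(|X|^4)$ annotates every turning letter with the two ends of the arc that dies there.
\end{lemma}

\begin{proof}
The \emph{product} of two wirings has the pairs of wires as its wires. Consider a pair on one side of a letter. If its first component is on a cup or cap, that component follows the edge and the second stays fixed. If the first goes through and the second is on a cup or cap, only the second moves. If both go through, so does the pair. This defines a partial matching.

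\begin{claim}\label{cl:climb}
Consider a prefix ending at cut $i$. Let $P$ be a path of the first wiring from $(i,x)$ to $(i,x')$, with leftmost cut $d$. Let $Z$ be a path of the second wiring that starts at $(i,z)$ and ends at its first visit to cut $d$. Then the product path from $(i,(x,z))$ stays in $P\times Z$ and ends at $(i,(x',z))$. The roles of the wirings can be exchanged if the last node of $Z$ has an edge through letter $d$.
\end{claim}

\begin{proof}[Proof of claim]
A move can leave $P\times Z$ only by prolonging $Z$ into letter $d$. This never happens, since at that point $P$ is on a cap and moves alone. Thus we stay in a finite graph of degree at most two. Its only nodes of degree one are those at cut $i$, namely $(x,z)$ and $(x',z)$. They are therefore the ends of one path. With the roles exchanged, the additional hypothesis again ensures that $P$ moves alone at letter $d$.
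\end{proof}

Let the letter after cut $i$ turn $x$ and $y$. Let $\alpha$ and $\beta$ be the arcs ending at $x$ and $y$, let $x'$ and $y'$ be their other ends, and let $d$ be the later of their births. Let $\Gamma$ be the path from $(x,y)$ in the square of the wiring. By the claim, $\Gamma$ ends at $(x',y)$ if $\alpha$ dies, and at $(x,y')$ otherwise. So the end of $\Gamma$ gives the required annotation. The leftmost cut of $\Gamma$ is $d$.

Let $\Gamma_0$ be the part of $\Gamma$ up to its first visit to cut $d$. The two components of a node of $\Gamma_0$ are never joined by a cup of the prefix. Indeed, they lie on different arcs if $\alpha\ne\beta$, and on different sides of the birth cap if $\alpha=\beta$.

Now take the product of the square with itself. By the claim, the path from $((x,y),(x,y))$ stays in $\Gamma\times\Gamma_0$ and ends at $(v,(x,y))$, where $v$ is the end of $\Gamma$. At every letter turning $x,y$, detach the left ends of the wires $(v,(x,y))$. Join such an end to $\tin$ if $v=(x,y)$, and to $\tout_v$ otherwise. By the previous paragraph, our path meets no end detached at an earlier letter. We have obtained a device, and Lemma~\ref{lem:device} applies.
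\end{proof}

\begin{corollary}\label{cor:read}
Take a simple wiring on $X$ and at most $\mu$ tests, each with at most $\mu$ states and values. A pass of size $(\mu|X|)^{O(1)}$ adds the annotation of Lemma~\ref{lem:arcs} and evaluates these tests at every turning letter. The tests read the annotated factor from the birth of the dying arc up to and including that letter.
\end{corollary}

\begin{proof}
After applying Lemma~\ref{lem:arcs}, use a pebble program with one round. For each test there is a slot for each wire and a waiting slot. The slots at the two ends of an arc record the cut before its birth. Permutation letters move them with the wires, and opening letters refill them.

Suppose that a letter turns $x,y$ and that the dying arc has ends $x,x'$. Move the pebble of $x$ to the waiting slot. If $x'\ne y$, also move the pebble of $y$ to $x'$. Complete these moves to a permutation of the slots involved, and refill $x$ and $y$. Then insert a call on the waiting slot. Theorem~\ref{thm:pebbles} gives the bound.
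\end{proof}

\section{Ladders}\label{sec:ladders}

A \emph{ladder word} over $m\ge2$ \emph{names} describes a growing graph. It begins with one letter $\opn(p)$ for each name $p$, which starts a horizontal \emph{strand} named $p$. The remaining letters are of two kinds.
\begin{itemize}
\item The letter $\nw(p)$ ends the strand named $p$ and starts a new one.
\item The letter $\rung(p,q)$, with $p\ne q$, joins the strands named $p$ and $q$ by an edge. Its endpoints have degree three and are called \emph{forks}.
\end{itemize}
Letters may carry further labels. The left end of a strand is its \emph{origin}. After a prefix, the right ends of the $m$ current strands are the \emph{open ends}. In Sections~\ref{sec:ladders} and~\ref{sec:younger}, a \emph{tree} is an acyclic component with an open end. Of two trees, the older is the one containing the earliest origin. Components with cycles are allowed.

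\step{The outline} The \emph{standard outline} is a simple wiring with wires $p^+,p^-$ for each name $p$. The letters $\opn(p)$ and $\nw(p)$ respectively open and turn these two wires. The letter $\rung(p,q)$ exchanges $p^+$ and $q^+$.

Each arc leads from a wire $p^-$ to a wire $\sigma(p)^+$, and we give it the name $p$. The cycles of the permutation $\sigma$ are the \emph{rings}. Every ring lies in one component. For a tree, joining $p^+$ and $p^-$ at each open end gives the closed tour around the tree. So its open ends form a single ring. Every arc is born at an origin, and the earliest origin of a tree is the birth of one of its arcs.

The annotation of Lemma~\ref{lem:arcs} tells how the names of arcs change at $\nw(p)$. If the dying arc has the end $p^-$, put $u=p$. Otherwise its ends are $p^+$ and some $u^-$. In either case the names $u$ and $p$ are exchanged, and then the arc named $p$ is replaced by a new one. Rungs do not change the names of arcs.

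\step{Live forks} The outline passes each fork three times, once between each two of its branches. These passages are its \emph{corners}. The \emph{label} of a corner on an arc is the end of that arc which can be reached from the corner without crossing the birth cap. A corner on a closed cycle has no label. A fork is \emph{live} if it has three distinct labels. Its \emph{place} is then the triple of these labels, with each corner indexed by the opposite branch. Let $\Theta$ be the set of triples of distinct wires, so that $|\Theta|\le(2m)^3$.

The \emph{marks} of a tree are its open ends and the origins at which its current arcs were born. There are at most $2m$ marks, and all are leaves. They cut the tour into disjoint intervals, one for each label. Consequently, a fork of a tree is live if and only if each of its three branches contains a mark. In particular, a tree has at most $2m$ live forks.

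Distinct live forks of a tree have distinct places. Indeed, all corners of the second fork lie between two consecutive corners of the first. That part of the tour misses the interval containing the third corner of the first fork.

We now follow live forks by \emph{tokens} kept in places. A letter $\rung(p,q)$ first permutes $\Theta$ by exchanging the labels $p^+$ and $q^+$. Its two forks are live, and their places depend only on $p$ and $q$. It puts a token in each of these places, discarding any token already there. We also allow two kinds of inserted instructions: a permutation of $\Theta$, and the \emph{release} of the token in a given place. A release removes the token and designates one of the three branches.

\begin{lemma}\label{lem:tokens}
A pass of size $m^{O(1)}$ inserts instructions before the letters $\nw(p)$ so that the following holds for every fork, as long as its component is a tree. While the fork is live, its token is in its place. When it ceases to be live, its token is released, and the designated branch contains no mark.
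\end{lemma}

\begin{proof}
A rung discards no token of a live fork of a resulting tree, by uniqueness of places. If $\nw(p)$ closes an arc into a cycle, then its component is not a tree afterwards, and we insert nothing.

Suppose that $\nw(p)$ joins the end $x$ of the dying arc to the end $y$ of an older arc. Let $x'$ be the other end of the dying arc. The labels $x$, $x'$ and $y$ all become $x'$. We make this change in three steps: replace $x$ by $x'$, replace $x'$ by $y$, and exchange $y$ with $x'$. The third step permutes $\Theta$. In a tree, the first step erases the mark at the birth of the dying arc, and the second erases the mark at the open end $p$.

Consider one of the first two steps, replacing $u$ by $v$. For each place $\tau$ containing $u$, proceed as follows.
\begin{itemize}
\item If $\tau$ also contains $v$, release $\tau$ and designate the branch between the two corresponding corners.
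\item Otherwise, if some fork has place $\tau$, swap $\tau$ with the place obtained by replacing $u$ by $v$.
\end{itemize}
These instructions only affect places containing a label of the component of $p$. Suppose that this component is a tree. In the first case, the two corners now lie in an interval that excludes the third. So the designated branch contains no mark. In the second case, no live fork occupied the target place, by uniqueness of places after the step.

It remains to decide whether some fork has place $\tau$. All corners labeled $u$ lie on the dying arc, so such a fork was created after the birth of that arc. Triples of labels evolve deterministically along the annotated word. A test with $m^{O(1)}$ states can therefore search the tree of predecessors of $\tau$ depth first, looking for the creation of a fork. Corollary~\ref{cor:read} applies.
\end{proof}

\section{Finding the Younger Tree}\label{sec:younger}

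\begin{theorem}\label{thm:younger}
A pass of size $m^{O(\sqrt m)}$ copies any ladder word over $m$ names and writes a list of names after each rung. If the rung joins two distinct trees, the list consists of the open ends of the younger one.
\end{theorem}

\begin{proof}[Sketch of proof]
We enlarge a window to the left until it contains a whole ring. Moving back one arc at a time could take $m$ rounds. To go faster, we give most arcs a pointer to an older arc of their component. We then arrange the pebbles so that the active slot of an arc holds a pebble for the arc $b$ pointers away. Only $O(m/b)$ rounds remain.
\end{proof}

\begin{proof}
Let $b=\lceil\sqrt m\rceil$. First apply Lemma~\ref{lem:tokens}.

\step{Lanes} A \emph{lane} is a further copy of the wires $p^+,p^-$. We take one lane for each set $H\subseteq\Theta$ with $|H|\le b$. Every permutation of the places, including that of a rung, permutes the lanes accordingly.

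In a lane, $\opn$ and $\nw$ act as in the standard outline. At $\rung(p,q)$, a new fork is \emph{flipped} in lane $H$ if its place belongs to $H$. Select $p^-$ if the fork on $p$ is flipped, and $p^+$ otherwise. Select a wire of $q$ in the same way. Exchange the selected wires if their signs agree, and turn them otherwise. Each lane is thus an outline of the same graph, with the cyclic order of the branches reversed at its flipped forks.

We carry out these actions by inserting one letter per lane. They go immediately before each $\opn$ or $\nw$, and immediately after each rung. The lanes and the standard outline together form a simple wiring with $m^{O(b)}$ wires.

\begin{claim}\label{cl:lane}
If the path between two marked origins of a tree contains at most $b$ live forks, then in some lane their caps lie on the same arc.
\end{claim}

\begin{proof}[Proof of claim]
At each live fork of the path, choose the cyclic order for which the outline continues along the path. Let $H$ be the set of current places of the forks that must be flipped for this. Tokens and lanes have been moved by the same permutations, so the lane now indexed by $H$ realizes these choices. At any other fork of the path, the side branch contains no mark and hence no open end. If the outline enters it, it comes back and continues along the path.
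\end{proof}

\step{Pointers} Apply Corollary~\ref{cor:read} to the whole wiring. At each turning letter, we \emph{refresh} the arcs of the standard outline that were born in the factor read by the tests.
\begin{itemize}
\item Before the turning letter, write $\punset(\alpha)$ for each such arc $\alpha$, from youngest to oldest.
\item After it, write $\pset(\alpha,\beta)$ for each such arc $\alpha$ then present, from oldest to youngest. Here $\beta$ is the first arc older than $\alpha$ along the ring of $\alpha$, or ``none'' if there is no such arc.
\end{itemize}
Arcs are referred to by their current names. After $\opn(p)$ we write $\pset(p,\text{none})$. The \emph{pointer} of $\alpha$ is the target of its latest $\pset$.

Tests of size $m^{O(1)}$ compute these lists. A test can follow the name of an arc through the annotated exchanges. So it can decide whether an arc was born in the factor, and compare the age of such an arc with that of any other. It can also follow the wires of such an arc, and thus evaluate $\sigma$ on it. A constant number of variables with $O(m)$ values then suffice to find the $i$th youngest arc and its pointer.

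Before a standard arc dies, it and all younger standard arcs are unset. Thus a pointer always leads to an existing older arc of the same component. One more pass completes each $\punset(\alpha)$ to $\punset(\alpha,\beta)$, where $\beta$ is the current name of the target. It uses a one-round pebble program with one slot for each arc name, moved with that name. The slot of $\alpha$ is refilled at each $\pset(\alpha,\cdot)$ and called at the next $\punset(\alpha)$. Its test follows the name of the target across the window.

From now on, arcs are those of the standard outline unless a lane is specified.

\begin{claim}\label{cl:few}
Just before a rung, each tree has at most $1+4m/b$ arcs without a pointer.
\end{claim}

\begin{proof}[Proof of claim]
Let an arc $\alpha$ be born at the origin $o$, and let an older arc of the same tree be born at $o'$. Suppose that there are at most $b$ live forks between $o$ and $o'$. In the lane of Claim~\ref{cl:lane}, consider the turning letter at which their caps first came to lie on one arc. Each of the two arcs joined there contains one of the caps. So both were born no later than the cap of $o$ in that lane, and $\alpha$ was refreshed at this letter.

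At that time $o$ and $o'$ were already connected, because a rung precedes its lane letters. Hence $\alpha$ was not the oldest arc of its ring, and it received a pointer. It receives one at every later refresh for the same reason.

Thus the origins of any two arcs without a pointer are separated by more than $b$ live forks. If there are at least two such origins, assign to each the first $\lceil b/2\rceil$ live forks on its path to another one. No fork is assigned twice, since $2\lceil b/2\rceil-1\le b$. There are at most $2m$ live forks, and the bound follows.
\end{proof}

\step{Following $b$ pointers at once} For an arc $\alpha$, let $\alpha^*$ be the arc reached by following $b$ pointers, stopping earlier at an arc without a pointer.

A \emph{cell} is a pair $(p,h)$, where $p$ is a name and $h$ is a sequence of at most $b$ names. For the analysis, imagine that each cell holds a \emph{coupon} belonging to an arc. When an arc named $p$ is born, all cells $(p,h)$ receive coupons of this arc. An exchange of arc names acts on all entries of a cell and moves the coupons accordingly. For names $p\ne q$, both $\pset(p,q)$ and $\punset(p,q)$ apply the involution
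\[
\link(p,q):\qquad (p,h)\longleftrightarrow(q,hp)\quad\text{for all }|h|<b .
\]
These letters do nothing if the target is ``none''.

Call an arrangement \emph{plain} if each cell $(p,h)$ holds a coupon of arc $p$. The current arrangement is always obtained from a plain one by applying the links of the pointers currently set, from the oldest source to the youngest. Indeed, a refresh removes links from the end of this sequence and then appends links in order. An exchange of names conjugates the links. When an arc is replaced, no remaining pointer involves it, so its cells hold exactly its own coupons.

It follows that, when all pointers are set, the cell $(\alpha,\varepsilon)$ holds a coupon of $\alpha^*$. To see this, let $\alpha_0=\alpha,\alpha_1,\dots$ be the chain of pointers, and undo the links from youngest to oldest. The link of $\alpha_i$ moves the coupon from $(\alpha_i,\alpha_0\cdots\alpha_{i-1})$ to $(\alpha_{i+1},\alpha_0\cdots\alpha_i)$ if $i<b$. No other link moves it.

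\step{The pebble program} The slots are the triples $(c,c',u)$ of two cells and a name, together with dummy slots ``yes'' and ``no''. The permutations of cells act on $c$ and $c'$ simultaneously. When an arc $p$ is born, we refill all slots in which $c$ or $c'$ has the form $(p,h)$. The active slots are the two dummies and the slots
\[
[\alpha,\beta,u]=((\alpha,\varepsilon),(\beta,\varepsilon),u).
\]

The test of $[\alpha,\beta,u]$ walks along the ring of $\alpha$, beginning with $\alpha$, until it meets an arc $\alpha'$ not born in the window. If there is none, it returns whether $u$ is on this ring. Otherwise it does the same from $\beta$. If this gives an arc $\beta'$, it returns $[\alpha',\beta',u]$. The test has $m^{O(1)}$ states.

Immediately before each $\rung(p,q)$, insert a call on $[p,q,u]$ for every name $u$. Use $R=\lceil10m/b\rceil+3$ rounds.

\step{Correctness} Before the calls of any rung, the following holds on every board. If the coupons in $c$ and $c'$ belong to arcs of different components, then slot $(c,c',u)$ records the cut before the later of their births. Refilling establishes this property, and permutations preserve it. Whatever the windows, the arcs used in the calls of $\rung(p,q)$ stay on the rings of $p$ and $q$. So pebbles are spent only for pairs of coupons whose arcs are in one component after the rung. Thus the property also survives rungs that create cycles or involve cyclic components. The calls of one rung do not interfere, since they have different $u$.

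Suppose now that $p$ and $q$ lie in distinct trees. In a round on $[\alpha,\beta,u]$, the window begins at the birth of the younger of $\alpha^*$ and $\beta^*$. It never contains the whole ring of the older tree, so any answer ``yes'' or ``no'' is correct.

If the round gives no such answer, then $\alpha'$ and $\beta'$ are at least as old as $\alpha$ and $\beta$ respectively. Say that $\alpha^*$ is younger than $\beta^*$. Then $\alpha'$ is strictly older than $\alpha^*$, and there are two cases.
\begin{itemize}
\item The arc $\alpha^*$ is $b$ pointers away from $\alpha$. Then $\alpha$ advances by at least $b$ in the age order of the $m$ arcs. This happens at most $m/b$ times.
\item The arc $\alpha^*$ has no pointer. It cannot occur again, so by Claim~\ref{cl:few} this happens at most $1+4m/b$ times.
\end{itemize}
The same count applies to $\beta$. Hence an answer is reached within $R$ rounds. Let the calls carry a copy of their rung. A morphism then writes the rung followed by the names answered ``yes'', and erases the auxiliary letters.

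We have $|I|=m^{O(b)}$ and $|V|\le m^3+2$. By Theorem~\ref{thm:pebbles}, this last pass has size $m^{O(b+m/b)}$. It is preceded by a constant number of passes of size $m^{O(b)}$. Theorem~\ref{thm:known} gives the total size $m^{O(\sqrt m)}$.
\end{proof}

\section{From $\dpt$ to $\rpt$}\label{sec:run}

\begin{theorem}\label{thm:run}
Let $T$ be a complete $\dpt$ with $n\ge2$ states. There is a pass of size $2^{O(\sqrt n\log n)}$ that is defined exactly on the words whose run in $T$ visits every cut, and that outputs the sequence of transitions of that run.
\end{theorem}

\begin{proof}
\textbf{The configuration graph as a ladder.} Use $m=2n+1$ names: a name $\star$, and the pairs $(q,e)$ of a state and a bit. The configuration with state $q$ at cut $j$ is represented by a strand named $(q,j\bmod2)$.

The ladder word $L$ opens $\star$, then $(q_0,0)$, then the other names. Its first rung leads from $\star$ to $(q_0,0)$, and $\star$ is never used again. For $j=0,1,\dots$, it continues with $\nw((q,j\bmod2))$ for all $q$ if $j>0$, followed by one rung for each transition reading $a_j$. These rungs are ordered by source state. Each is directed from the source configuration to the target configuration and is labeled by its transition.

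A strand of a configuration is \emph{pending} until its outgoing rung is written. Pending strands are open. Each rung also carries the set of names pending after it. A deterministic one-way transducer with a constant number of states produces $L$. We then apply Theorem~\ref{thm:younger}.

Assume for now that the run $\rho$ of $T$ visits every cut, so that it repeats no configuration. Every strand has at most one outgoing rung. After the first rung, following the rungs from $\star$ in any prefix leads along $\rho$ to a pending strand, the \emph{head}. So the component of $\star$ is a tree, the \emph{main tree}, and the head is its only pending strand. It is older than every other tree.

\step{Pruning} A deterministic one-way transducer with $m^{O(1)}$ states keeps the name of the head, starting with $(q_0,0)$ after the first rung. A later rung touching the head joins the main tree to another tree $K$. It is therefore followed by the list of open ends of $K$. Exactly one of these names and the old head is pending, and it becomes the new head. For each of the others, say $u$, the transducer inserts $\nw(u)$. It erases the lists. Call the resulting ladder word $L'$.

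The inserted letters only cut strands of the main tree, so all other components of $L$ are unchanged in $L'$. By induction, after each pruning step the component of $\star$ in $L'$ is a tree whose only open ends are $\star$ and the head. It contains the part of $\rho$ leading to the head. Hence $\rho$ defines an infinite path $\pi$ in $L'$.

The arcs born at the first two origins are the two oldest arcs. They have the ends $\star^-$ and $\star^+$, which are never turned. They are never joined, for otherwise $\star$ would be the only open end of its tree. So after each pruning step, the marks of this tree are the first two origins and its two open ends.

Apply Lemma~\ref{lem:tokens} to $L'$, and consider a fork on $\pi$ that does not belong to the first rung. Extend $\pi$ backwards across the first rung and then to the right along the strand $\star$. This path leaves every prefix in both directions. So the two branches of the fork used by $\pi$ always contain an open end. After the pruning step in which the head has moved beyond the strand of the fork, the third branch contains no mark. Therefore the token of the fork is eventually released, and the designated branch is the one not used by $\pi$.

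\step{Following the path} The last pass is given by a wiring with one wire per name and three wires per place, one for each branch. The wires of a name follow its strands and are interrupted at $\nw$. The wires of places follow the permutations of $\Theta$.

When a fork is created, the three wires of its place are disconnected from the past and attached to its three branches. Thus one is joined to the name wire on the left, one to the name wire on the right, and one to the corresponding wire of the other fork. This last edge represents the rung. It may be crossed only in the direction of the rung, and it outputs the transition. At a release, the two wires of the branches not designated are joined by a cup. The other ends of that place are left unmatched. The opening letters and the first rung act as the identity, and the path starts on the wire $(q_0,0)$.

On reaching a fork, this path follows the token to its release. It then returns to the same fork on the other branch used by $\pi$. So it follows $\pi$ and outputs the transitions of $\rho$.

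Finally, consider an arbitrary input, and let the pruning transducer block if it does not find exactly one pending name. A path that leaves a fork along a token can only return to that same fork. So the output is always a prefix of the sequence of transitions of the run. No edge is crossed twice. An infinite output therefore implies that the run has infinitely many distinct configurations, and so visits every cut.

All passes other than that of Theorem~\ref{thm:younger} have polynomial size. Theorem~\ref{thm:known} gives the bound.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{The witness.} The transducer $T_n$ has backward states $1^-,\dots,n^-$ and forward states $0^+,\dots,n^+$, with $0^+$ initial. It has seven letters.
\begin{itemize}
\item Three letters act on the backward states as generators of the monoid of all maps on $n$ points.
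\item Two letters act on the forward states as generators of the symmetric group.
\item The letter $\mathtt c$ sends $1^-$ to $1^+$, and the letter $\mathtt d$ sends $0^+$ to $1^-$.
\end{itemize}
States not mentioned cross the letter unchanged. There is no transition on $\vdash$, and every transition outputs the same letter.

Let $S$ be a reversible machine with $N$ states and the same domain, and let $t=\max(1,\lceil\log_2N\rceil)$. For each letter, complete the partial injection on the states of $S$ to a permutation. This gives a wiring on $N$ wires with a perfect matching at each input letter, and runs of $S$ follow its paths. A finite word also induces a perfect matching of its left and right ends, its \emph{diagram}. The cups of $u$ remain cups of $uv$.

\step{Extremal words} For $1\le j\le n$, let $W_j$ be the monoid of words that the states $1^-,\dots,j^-$ and $0^+,\dots,j^+$ of $T_n$ cross, each leaving in the state in which it entered. Choose a nonempty $e_j\in W_j$ whose diagram has as many cups as possible. Let $X_j$ be the set of paths through $e_j$.

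For any word $u$, each cup of $e_ju$ that is not a cup of $e_j$ joins two members of $X_j$. Let $M_j(u)$ be the set of these unordered pairs. By the choice of $e_j$,
\begin{equation}\label{eq:max}
M_j(u)=\emptyset\quad\text{if $uv\in W_j$ for some word $v$.}
\end{equation}
Suppose that $M_j(ue_i)=\emptyset$. Then every member of $X_j$ extends to a path through $e_jue_i$, which ends with a member of $X_i$. This defines an injection $\hat u\colon X_j\to X_i$, which we also apply to pairs. Following paths gives, for every word $Z$:
\begin{itemize}
\item[($*$)] If $\hat u(d)\in M_i(Z)$, then $d\in M_j(ue_iZ)$. The path of any other pair in $M_j(ue_iZ)$ contains at least two of the paths counted by $M_i(Z)$. Distinct pairs use disjoint paths.
\end{itemize}

\step{Queries} For each level $j<n$, choose words with the following effects, leaving all other states unchanged:
\[
A\colon (j+1)^-\mapsto1^-,\qquad
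F\colon (j+1)^-\mapsto(j+1)^+,\qquad
\tau\colon 1^-\leftrightarrow(j+1)^- .
\]
The word $F$ is a conjugate of $\mathtt c$ by permutations. Put $B=Ae_{j+1}\tau$, and call $A,B,F$ the \emph{moves} at level $j$. For each move $u$ we have $ue_{j+1}\in W_j$. Also $\tau e_{j+1}\tau\in W_{j+1}$. So \eqref{eq:max} gives injections $\hat A,\hat B,\hat F\colon X_j\to X_{j+1}$ and $\hat\tau\colon X_{j+1}\to X_{j+1}$, with $\hat B=\hat\tau\circ\hat A$.

Let $z$ be a nonempty word that every state of $T_n$ crosses unchanged and whose diagram is idempotent. A suitable power of a permutation letter will do. The only \emph{query} of level $n$ is $\mathtt dz$. The queries of level $j$ are the words $ue_{j+1}Z$, where $u$ is a move at level $j$ and $Z$ is a query of level $j+1$. By induction, a query of level $j$ sends $0^+$ back to the left as $1^-$. The states $1^+,\dots,j^+$ and $1^-,\dots,j^-$ cross it unchanged.

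\begin{claim}\label{cl:exclude}
Let $Z$ be a query of level $j+1$ and $d$ a pair in $X_j$. If $\hat B(d)\in M_{j+1}(Z)$, then $\hat A(d)$ is not the image of a pair under $\hat F$.
\end{claim}

\begin{proof}[Proof of claim]
By ($*$), we have $\hat A(d)\in M_{j+1}(\tau e_{j+1}Z)$. If $\hat A(d)=\hat F(d')$, then $d'\in M_j(U)$ for $U=Fe_{j+1}\tau e_{j+1}Z$.

On $U$, the state $0^+$ comes back from $Z$ as $1^-$, becomes $(j+1)^-$, turns in $F$, and leaves on the right as $(j+1)^+$. The state $(j+1)^-$ crosses $U$ and becomes $1^-$. The states $1^+,\dots,j^+$ and $2^-,\dots,j^-$ cross unchanged. Let $v$ exchange $0^+$ with $(j+1)^+$ and $1^-$ with $(j+1)^-$. Then $Uv\in W_j$, which contradicts~\eqref{eq:max}.
\end{proof}

\begin{claim}\label{cl:halve}
Let $h=18t$ and $j\ge1$. For every query $Z$ of level $j+h$ there is a query $Z'$ of level $j$ with $|M_j(Z')|\le\frac12|M_{j+h}(Z)|$.
\end{claim}

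\begin{proof}[Proof of claim]
Choose the moves at levels $j,\dots,j+h-1$ independently and uniformly. For a pair $d$ in $X_i$, let $g_i(d)$ be the probability that the injections of the moves from level $i$ on send $d$ into $M_{j+h}(Z)$. Thus $g_{j+h}$ is the indicator function of $M_{j+h}(Z)$. Writing $g=g_{i+1}$, we have
\[
3g_i=g\circ\hat A+g\circ\hat B+g\circ\hat F .
\]
Let $D$ be the support of $g\circ\hat B$. By ($*$), every pair in the support of $g$ belongs to $M_{i+1}(Y)$ for some query $Y$ of level $i+1$. So by Claim~\ref{cl:exclude}, the set $\hat A(D)$ is disjoint from the image of $\hat F$.

Write $g\circ\hat A=a'+a''$, with $a'$ supported on $D$ and $a''$ outside $D$. We use Euclidean norms. The functions $a''$ and $g\circ\hat B$ have disjoint supports, and each has norm at most $\|g\|$. Moreover, $\|a'\|^2+\|g\circ\hat F\|^2\le\|g\|^2$ by the disjointness just shown. Hence
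\[
3\|g_i\|\le\|a''+g\circ\hat B\|+\|a'+g\circ\hat F\|\le2\sqrt2\,\|g_{i+1}\| .
\]
There are at most $N^2/2$ pairs in $X_j$, and $|M_{j+h}(Z)|\le N/2$. Since $(9/8)^6>2$, the Cauchy--Schwarz inequality gives
\[
\sum_d g_j(d)\le\tfrac12N^{3/2}(8/9)^{h/2}<1 .
\]
So for some choice of moves, no pair is sent into $M_{j+h}(Z)$. Let $Z'$ be the resulting query, and apply ($*$) to the composite injection. Every pair of $M_j(Z')$ uses at least two pairs of $M_{j+h}(Z)$, and no pair is used twice.
\end{proof}

\step{Conclusion of the proof} Suppose that $j=n-18t^2\ge t+1$. We have $|M_n(\mathtt dz)|\le2^{t-1}$. Applying Claim~\ref{cl:halve} $t$ times gives a query $Z$ of level $j$ with $M_j(Z)=\emptyset$.

For $i\le j$, let $\pi_i$ be a word exchanging $1^-$ and $i^-$. By~\eqref{eq:max}, $M_j(\pi_ie_j)=\emptyset$, and so $M_j(\pi_ie_jZ)=\emptyset$ by ($*$). Since $Z$ ends with $z$, appending copies of $z$ does not change the diagram. Put $v_i=\pi_ie_jZz^\omega$. In $e_jv_i$, a path that has crossed the first factor $e_j$ from left to right never crosses it back.

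For each nonempty $E\subseteq\{1,\dots,j\}$, let $u_E$ consist of $\mathtt c$ followed by a word sending $i^-$ to $1^-$ if $i\in E$, and to $2^-$ otherwise. On $u_Ee_jv_i$, the run of $T_n$ returns to $u_E$ in state $i^-$. If $i\in E$, it turns into $1^+$ and crosses the rest of the word. Otherwise it blocks at $\vdash$. Thus this word is in the domain exactly when $i\in E$.

Since $E$ is nonempty, the run of $S$ reaches the right end of $u_Ee_j$. As $2^j-1>N$, two distinct sets $E,E'$ give the same state at the first such arrival. We may take $i\in E\setminus E'$. After this arrival, the accepting run on $u_Ee_jv_i$ never reads a letter of $u_E$. So the run on $u_{E'}e_jv_i$ has the same continuation. Visiting every cut, producing infinite output and satisfying the parity conditions depend only on this continuation. Hence $S$ also accepts $u_{E'}e_jv_i$, a contradiction.

Therefore $n\le18t^2+t\le19t^2$, and $N\ge2^{t-1}\ge2^{\sqrt{n/19}-1}$.
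\end{proof}

\section{Conclusion}

Over infinite words, the worst-case number of states needed to make an $n$-state deterministic two-way parity transducer reversible lies between $2^{\Omega(\sqrt n)}$ and $2^{O(\sqrt n\log n)}$. The upper bound is independent of the parity conditions, and the lower bound needs none. We have not closed the remaining factor $\log n$ in the exponent. In particular, we leave open whether $2^{O(\sqrt n)}$ states suffice.

\end{document}
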